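\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{assum}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\mun}{\hat\mu_N}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{A short proof of the large deviation principle for the largest eigenvalue of matrices with variance profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Husson's large deviation principle for the largest eigenvalue of real or complex Wigner matrices with sharp sub-Gaussian entries and a continuous or piecewise constant variance profile. His assumption on the profile makes the limit of the annealed spherical integral differentiable. A comparison with the Dyson equation then shows that a G\"artner--Ellis argument reaches every point to the right of the spectral edge. The proof needs no local law, no study of outliers, no approximation of rate functions and no prior knowledge of the limit of the largest eigenvalue. The hypothesis of bounded support or of a log-Sobolev inequality is removed.
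\end{abstract}

\section{Introduction}

Consider a self-adjoint $N\times N$ matrix with independent centered entries whose variances, of order $1/N$, follow a profile $\sigma^2$. The empirical measure of its eigenvalues has a deterministic limit $\mu_\sigma$, described by the Dyson equation \cite{Girko,Zhu}. This article is about the exponentially small probability of finding the largest eigenvalue near a given point to the right of the support of $\mu_\sigma$.

For the Gaussian Orthogonal Ensemble, Ben Arous, Dembo and Guionnet \cite{BDG} obtained this probability from the joint density of the eigenvalues. Guionnet and Husson \cite{GH} extended the result to Wigner matrices with sharp sub-Gaussian entries. They weight the law of the matrix by a rank one spherical integral, whose asymptotics are due to Guionnet and Ma\"ida \cite{GM}.

Husson \cite{Hus} treated variance profiles, assuming that a certain variational problem has a maximizer which depends continuously on its parameter. For the lower bound he tilts the law along one vector, writes the tilted matrix as a finite rank perturbation, and locates its outlier with the anisotropic local law. This is done for positive piecewise constant profiles. Other profiles are reached by approximation, which calls for lower bounds with error terms and for the convergence of the rate functions. Ducatez, Guionnet and Husson \cite{DGH} later removed the assumption on the maximizer, with a more general rate function. They follow the largest eigenvalue jointly with the block masses of its eigenvector, and also pass through piecewise constant profiles. Both articles contain a separate proof that the largest eigenvalue converges to the edge.

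Here we prove the theorem of \cite{Hus} without studying any tilted matrix. Up to negligible errors, the spherical integral is an explicit function of the largest eigenvalue, so its expectation behaves like a Laplace transform of that eigenvalue. As in the G\"artner--Ellis theorem, differentiability of the limit then identifies the rate function. This principle comes from Augeri, Guionnet and Husson \cite[Section 2]{AGH}, who used it for Wigner matrices to obtain lower bounds on part of the line. We add two observations. First, the assumption of \cite{Hus} gives differentiability at once. Second, the maximizers solve the Dyson equation at a real spectral parameter, and a barrier argument forces this parameter to come down to the edge of $\mu_\sigma$. Every point beyond the edge is therefore covered. A link between the Dyson equation and the variational problem also appears in \cite{DGH}, whose more general theorem we do not reprove.

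Section \ref{rate} defines the rate function and proves the two observations. Section \ref{scheme} deduces the theorem from them and from standard estimates on the norm, the empirical measure and the spherical integral. To keep the article self-contained, these estimates are proved in full, the longer ones in Sections \ref{annealed} and \ref{quenched} and in Appendix \ref{conc}.

\subsection{Variance profiles}

Let $\sigma:[0,1]^2\to[0,\infty)$ be symmetric, and let $\Sigma_N$ be symmetric $N\times N$ matrices with non-negative entries. We allow two cases.

\textbf{Piecewise constant profile.} The interval $[0,1]$ is split into intervals $I_1,\dots,I_n$ of lengths $\alpha_k>0$, and $\{1,\dots,N\}$ is split into consecutive intervals $I_k^{(N)}$ with $|I_k^{(N)}|/N\to\alpha_k$. Both $\sigma$ on $I_k\times I_l$ and $\Sigma_N$ on $I_k^{(N)}\times I_l^{(N)}$ equal a constant $\sigma_{kl}$.

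\textbf{Continuous profile.} The function $\sigma$ is continuous and
\[\max_{i,j}|\Sigma_N(i,j)-\sigma(i/N,j/N)|\to0.\]

For a finite measure $\psi$ on $[0,1]$ we write
\[
S\psi(s)=\int\sigma^2(s,u)\,d\psi(u),\qquad P(\psi)=\int S\psi\,d\psi .
\]
A function $m$ is identified with the measure $m(s)\,ds$. Note that $S\psi$ is always continuous, or constant on each $I_k$, according to the case.

\subsection{The matrix model}

Fix $\beta\in\{1,2\}$. Let $(a_{ij})_{i\le j\le N}$ be independent centered variables, whose laws may depend on $i,j,N$, and set $a_{ji}=\bar a_{ij}$. The $a_{ii}$ are real with variance $2/\beta$. For $i<j$, the variable $a_{ij}$ is real with variance $1$ if $\beta=1$. If $\beta=2$, its real and imaginary parts are uncorrelated with variance $1/2$. We study
\[
X_N(i,j)=N^{-1/2}\,\Sigma_N(i,j)\,a_{ij}.
\]

\begin{assum}[Sharp sub-Gaussian entries]\label{sharp}
For all $i,j,N$ and $\zeta\in\C$,
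\[
\log\E\, e^{\Re(\zeta a_{ij})}\le\tfrac12\Var\big(\Re(\zeta a_{ij})\big).
\]
\end{assum}

In particular $\sup_{i,j,N}\E\, e^{2c|a_{ij}|^2}<\infty$ for some $c>0$. We denote by $\mu_A$ the empirical measure of the eigenvalues of a self-adjoint matrix $A$, and put $\mun=\mu_{X_N}$ and $\lambda_N=\lambda_{\max}(X_N)$.

The limit of $\mun$ is given by the following known facts. For $\Im z>0$, the Dyson equation
\begin{equation}\label{dyson}
\frac1{m(\cdot,z)}=z-Sm(\cdot,z)
\end{equation}
has a unique bounded solution with $\Im m<0$. It has the form $m(s,z)=\int(z-u)^{-1}d\nu_s(u)$, where the $\nu_s$ are probability measures supported in a common compact interval \cite[Theorem 2.1]{AEK}. Moreover, $\mun$ converges weakly in probability to
\[
\mu_\sigma=\int_0^1\nu_s\,ds .
\]
This goes back to Girko \cite{Girko}. The version in \cite[Theorem 3.4]{Zhu} requires only bounded variances, Lindeberg's condition and $L^1$ convergence of the variance profile, all of which hold here. We write $\mu=\mu_\sigma$ and call $r$ the right end of its support.

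\subsection{Statement of the result}

The function $I^{(\beta)}$ and Assumption \ref{argmax} are those of \cite{Hus}. They are recalled in Section \ref{rate}.

\begin{theo}\label{main}
Let the profile be piecewise constant or continuous, and suppose that Assumptions \ref{sharp} and \ref{argmax} hold. Then $\lambda_{\max}(X_N)$ satisfies a large deviation principle with speed $N$ and good rate function $I^{(\beta)}$, which is infinite on $(-\infty,r)$. So does $-\lambda_{\min}(X_N)$. Moreover $I^{(2)}=2I^{(1)}$.
\end{theo}

This is the main theorem of \cite{Hus}, without its additional hypothesis that the entries are uniformly bounded or satisfy a uniform log-Sobolev inequality.

\section{The rate function}\label{rate}

\subsection{The annealed variational problem}

For a probability measure $\psi$ on $[0,1]$, let $\psi_{\rm ac}$ be the density of its absolutely continuous part. The relative entropy of the Lebesgue measure with respect to $\psi$ is $D(\Leb\|\psi)=-\int_0^1\log\psi_{\rm ac}\in[0,\infty]$. For $\theta\ge0$ set
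\[
F(\theta)=\sup_\psi\Big\{\frac{\theta^2}\beta P(\psi)-\frac\beta2D(\Leb\|\psi)\Big\}.
\]
Throughout we use the variable $t=2\theta/\beta$, which removes $\beta$ from the formulas. Thus $F(\theta)=\frac\beta2f(t)$, where
\begin{equation}\label{deff}
f(t)=\sup_\psi\Big\{\frac{t^2}2P(\psi)+\int_0^1\log\psi_{\rm ac}\Big\}.
\end{equation}
For a piecewise constant profile, Jensen's inequality on each $I_k$ shows that a maximizer has constant density on each $I_k$, and that
\begin{equation}\label{deffdis}
f(t)=\max_{p_k>0,\ \sum p_k=1}\Big\{\frac{t^2}2\sum_{k,l}\sigma_{kl}^2p_kp_l+\sum_k\alpha_k\log\frac{p_k}{\alpha_k}\Big\}.
\end{equation}

\subsection{Definition of the rate function}

Let $G(x)=\int(x-s)^{-1}d\mu(s)$ for $x\ge r$, with $G(r)\in(0,\infty]$. Let $K$ be the inverse of $G$ on $(0,G(r))$, extended by $K(t)=r$ for $t\ge G(r)$. Then $K$ is continuous and non-increasing on $(0,\infty)$. For $x\ge r$ and $t=2\theta/\beta>0$, put
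\[
J(\theta,x)=\theta v-\frac\beta2\int\log\big(1+t(v-s)\big)\,d\mu(s),
\]
where $v=K(t)-1/t$ if $t\le G(x)$ and $v=x-1/t$ otherwise. Put also $J(0,x)=0$. The rate function is
\[
I^{(\beta)}(x)=\sup_{\theta\ge0}\{J(\theta,x)-F(\theta)\}\quad\text{for }x\ge r,\qquad I^{(\beta)}(x)=+\infty\quad\text{for }x<r .
\]

We shall use another form of $J$. If $\nu$ is a probability measure with compact support in $(-\infty,x]$, let
\begin{equation}\label{defj}
j_\nu(t,x)=\inf_{y>x}\Big\{ty-\int\log(y-s)\,d\nu(s)\Big\}-1-\log t .
\end{equation}
Increasing $y$ by $\delta$ increases the expression in braces by at most $t\delta$, so
\begin{equation}\label{lip}
0\le j_\nu(t,x')-j_\nu(t,x)\le t(x'-x)\qquad\text{for }x'\ge x .
\end{equation}
Write $j=j_\mu$, with the conventions $j(0,x)=0$ and $j(t,x)=j(t,r)$ for $x<r$. For $\nu=\mu$ the expression in braces is convex with derivative $t-G(y)$. Its minimum over $y\ge x$ is therefore at $y=\max(x,K(t))=v+1/t$, which gives $J(\theta,x)=\frac\beta2j(t,x)$. Hence
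\[
I^{(\beta)}=\frac\beta2I,\qquad I(x)=\sup_{t\ge0}\{j(t,x)-f(t)\}\ge 0\quad\text{for }x\ge r,
\]
with $I=+\infty$ on $(-\infty,r)$. In particular $I^{(2)}=2I^{(1)}$. Since the minimizing $y$ is continuous in $t$, we also have
\begin{equation}\label{dj}
\partial_tj(t,x)=\max(x,K(t))-\frac1t\qquad\text{for }t>0,\ x\ge r .
\end{equation}

\subsection{The assumption on the profile and its consequences}

\begin{assum}\label{argmax}
For every $t>0$ there is a maximizer $\psi_t$ of \eqref{deff}, and $t\mapsto\psi_t$ is weakly continuous.
\end{assum}

For a piecewise constant profile, this means that the maximizer of \eqref{deffdis} can be chosen continuously in $t$. So Assumption \ref{argmax} covers the two assumptions made in \cite{Hus} for the two kinds of profile. In both cases it implies that $t\mapsto S\psi_t$ is continuous for the uniform norm; for continuous $\sigma$, use the equicontinuity of the functions $S\psi_t$. It follows that $t\mapsto P(\psi_t)$ is continuous.

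The next proposition is the only place where the assumption is used.

\begin{prop}\label{key}
Under Assumption \ref{argmax}, $f$ is continuously differentiable on $(0,\infty)$, and the function $\xi(t)=f'(t)+1/t$ satisfies
\[
\xi(t)\ge tP(\Leb)\qquad\text{and}\qquad\inf_{t>0}\xi(t)\le r .
\]
\end{prop}

\begin{proof}
Testing \eqref{deff} at $t'$ with $\psi_t$, and at $t$ with $\psi_{t'}$, gives
\[
\frac{t'^2-t^2}2P(\psi_t)\le f(t')-f(t)\le\frac{t'^2-t^2}2P(\psi_{t'}).
\]
Hence $f'(t)=tP(\psi_t)$, which is continuous. The first inequality follows from $\frac{t^2}2P(\psi_t)\ge f(t)\ge\frac{t^2}2P(\Leb)$.

Next we write the Euler--Lagrange equation. For a bounded measurable function $g$, replace $\psi_t$ in \eqref{deff} by $(1+\varepsilon g)\psi_t/(1+\varepsilon\int g\,d\psi_t)$. The derivative at $\varepsilon=0$ vanishes:
\[
t^2\int g\,\big(S\psi_t-P(\psi_t)\big)\,d\psi_t+\int_0^1g\,ds-\int g\,d\psi_t=0 .
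\]
In terms of $w_t=t\psi_t$, this is the identity of measures
\begin{equation}\label{EL}
\big(\xi(t)-Sw_t(s)\big)\,dw_t(s)=ds,
\end{equation}
which is the Dyson equation at the real point $\xi(t)$.

Suppose now that $\inf\xi>r$. Choose $y>r$ and $\eta>0$ with $\xi(t)\ge y+\eta$ for all $t$. For almost every $s$, the measure $\nu_s$ is supported in $(-\infty,r]$. By dominated convergence we may let $z\to y$ in \eqref{dyson}. We obtain a function $m$ such that, almost everywhere,
\[
0<m\le\frac1{y-r}\qquad\text{and}\qquad\frac1m=y-Sm .
\]
Since $Sm$ is continuous or constant on each $I_k$, we have $y-Sm\ge y-r$ everywhere. After changing $m$ on a null set, the two relations thus hold everywhere.

The function $h(t)=\sup_s\big(Sw_t(s)-Sm(s)\big)$ is continuous, and $h(t)\le\eta$ for small $t$. Whenever $h(t)\le\eta$, we have
\[
\xi(t)-Sw_t\ge y-Sm=\frac1m .
\]
Then \eqref{EL} gives $dw_t\le m\,ds$, and therefore $h(t)\le0$. So $h$ takes no value in $(0,\eta]$, and by continuity $h(t)\le0$ for all $t$. Consequently $dw_t\le m\,ds$ for all $t$. This is impossible, because $w_t$ has mass $t$ and $m$ is bounded.
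\end{proof}

\section{Scheme of the proof}\label{scheme}

From now on Assumption \ref{sharp} is in force, and we set
\[
\kappa=\beta N/2 .
\]
The unit sphere is that of $\R^N$ if $\beta=1$ and that of $\C^N$ if $\beta=2$.

\subsection{Exponential tightness and concentration}

For a unit vector $e$, the quantity $\langle e,X_Ne\rangle$ is a sum of independent terms of the form $\Re(\zeta a_{ij})$, $i\le j$. For both values of $\beta$ its variance is $Q(e)/\kappa$, where
\[
Q(e)=\sum_{i,j}\Sigma_N(i,j)^2|e_i|^2|e_j|^2\le b:=\sup_{i,j,N}\Sigma_N(i,j)^2 .
\]
Assumption \ref{sharp} therefore gives, for every real $t$,
\begin{equation}\label{laplace}
\log\E\, e^{\kappa t\langle e,X_Ne\rangle}\le\frac{\kappa t^2}2Q(e).
\end{equation}

\begin{lemma}\label{tight}
There is a constant $C$ such that $\E\, e^{\kappa t\|X_N\|}\le e^{C\kappa(1+t^2)}$ for all $t\ge0$ and all $N$.
\end{lemma}

\begin{proof}
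The sphere has a $1/4$-net with at most $9^{\beta N}$ points, and $\|X_N\|$ is at most twice the maximum of $|\langle e,X_Ne\rangle|$ over this net. By \eqref{laplace}, the expectation is at most $2\cdot9^{\beta N}e^{2\kappa bt^2}$.
\end{proof}

The following concentration property is proved in Appendix \ref{conc}.

\begin{lemma}\label{concentration}
If $U$ is a weak neighbourhood of $\mu$, then $N^{-1}\log\Pp(\mun\notin U)\to-\infty$.
\end{lemma}

\subsection{Exponential moments of the largest eigenvalue}

Let $e$ be uniform on the sphere and independent of $X_N$. For a self-adjoint matrix $A$, the spherical integral is
\[
Z_N(t,A)=\E_e\, e^{\kappa t\langle e,Ae\rangle}.
\]
Its annealed and quenched asymptotics are proved in Sections \ref{annealed} and \ref{quenched}.

\begin{lemma}\label{lemannealed}
For every $t>0$, $\kappa^{-1}\log\E Z_N(t,X_N)\to f(t)$.
\end{lemma}

\begin{lemma}\label{lemquenched}
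Let $t>0$. If, along some sequence of dimensions, $A_N$ are deterministic self-adjoint matrices of bounded norm and $\mu_{A_N}\to\mu$ weakly, then
\[
\kappa^{-1}\log Z_N(t,A_N)-j(t,\lambda_{\max}(A_N))\to0 .
\]
\end{lemma}

Together they give the substitute for the Laplace transform of $\lambda_N$.

\begin{prop}\label{moments}
For every $t>0$, $\kappa^{-1}\log\E\, e^{\kappa j(t,\lambda_N)}\to f(t)$.
\end{prop}

\begin{proof}
Fix $M,\varepsilon>0$. By Lemma \ref{lemquenched} and an argument by contradiction, there is a weak neighbourhood $U$ of $\mu$ with the following property. For large $N$, the ratio of $Z_N(t,X_N)$ to $e^{\kappa j(t,\lambda_N)}$ lies in $[e^{-\kappa\varepsilon},e^{\kappa\varepsilon}]$ on the event
\[
\Omega=\{\|X_N\|\le M,\ \mun\in U\}.
\]
By \eqref{lip}, both variables are at most $e^{\kappa(t\|X_N\|+C_t)}$, with $C_t$ independent of $N$. By Cauchy--Schwarz and Lemma \ref{tight}, the event $\Omega^c$ contributes at most $e^{\kappa C'_t}\Pp(\Omega^c)^{1/2}$ to either expectation. If $M$ is chosen large enough, Lemmas \ref{tight} and \ref{concentration} make this smaller than $e^{-\kappa}$ for large $N$. Such a term is negligible, since $\E Z_N(t,X_N)\ge1$ by Jensen's inequality. We conclude by Lemma \ref{lemannealed}, letting $\varepsilon\to0$.
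\end{proof}

\subsection{Large deviation upper and lower bounds}

We use two textbook facts. An exponentially tight sequence of laws on $\R$ has a subsequence which satisfies a large deviation principle with a good rate function \cite[Lemma 4.1.23]{DZ}. Next, suppose that $\lambda_N$ satisfies such a principle with speed $\kappa$ and rate function $\cR$. If $\phi$ is continuous and $\limsup\kappa^{-1}\log\E\, e^{2\kappa\phi(\lambda_N)}<\infty$, then $\kappa^{-1}\log\E\, e^{\kappa\phi(\lambda_N)}\to\sup(\phi-\cR)$. This is Varadhan's lemma \cite[Theorem 4.3.1]{DZ}.

\begin{proof}[Proof of Theorem \ref{main}]
The matrix $-X_N$ satisfies the same hypotheses as $X_N$, so it is enough to consider $\lambda_N$. By Lemma \ref{tight}, its laws are exponentially tight. Every subsequence thus has a further subsequence satisfying a large deviation principle with speed $\kappa$ and some good rate function $\cR$. It suffices to show that $\cR=I$.

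\emph{Step 1: $\cR\ge I$.} For $x<r$, the probability measures charging $(x,\infty)$ form a weak neighbourhood of $\mu$. Hence $\cR=+\infty$ on $(-\infty,r)$ by Lemma \ref{concentration}. By \eqref{lip} and Lemma \ref{tight}, Varadhan's lemma applies to $j(t,\cdot)$. With Proposition \ref{moments} it gives
\begin{equation}\label{varadhan}
f(t)=\max_{x\ge r}\{j(t,x)-\cR(x)\}\qquad\text{for every }t>0 .
\end{equation}
The maximum is attained because $\cR$ is lower semicontinuous and grows faster than linearly, by Lemma \ref{tight}. From \eqref{varadhan} we get $\cR\ge I$.

If $\sigma\equiv0$, then $f=0$, $\mu=\delta_0$, and $I(x)=+\infty$ for $x>0$ by \eqref{defj}. This forces $\cR(0)=0$, and so $\cR=I$. We now assume $\sigma\not\equiv0$, so that $P(\Leb)>0$.

\emph{Step 2: $\cR(x)\le I(x)$ for $x>r$.} Let $x_t$ be a maximizer in \eqref{varadhan}. The function $t'\mapsto f(t')-j(t',x_t)$ is at least $-\cR(x_t)$, with equality at $t'=t$. Its derivative vanishes there, which by \eqref{dj} reads
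\begin{equation}\label{slope}
\xi(t)=\max(x_t,K(t)).
\end{equation}
Fix $x>r$. By Proposition \ref{key}, $\xi$ is continuous, tends to $+\infty$ at infinity, and satisfies $\xi(t_0)<x$ for some $t_0$. So there is $t>t_0$ with $\xi(t)=x$. Using \eqref{slope} at $t_0$, we find
\[
K(t)\le K(t_0)\le\xi(t_0)<x .
\]
Then \eqref{slope} at $t$ forces $x_t=x$. Therefore
\begin{equation}\label{equality}
\cR(x)=j(t,x)-f(t)\le I(x).
\end{equation}

\emph{Step 3: the point $r$.} Since $\min\cR=0$ and $j(t,\cdot)$ is non-decreasing, \eqref{varadhan} gives $f(t)\ge j(t,r)$. For $x$ and $t$ as in Step 2 we have $tP(\Leb)\le\xi(t)=x$. By \eqref{equality} and \eqref{lip},
\[
\cR(x)\le j(t,x)-j(t,r)\le\frac{x(x-r)}{P(\Leb)} .
\]
Letting $x\downarrow r$, lower semicontinuity gives $\cR(r)=0\le I(r)$. Thus $\cR=I$.
\end{proof}

\begin{rem}
The convergence of the largest eigenvalue is a consequence of this proof. In Step 2 we have $K(t)<x$, so $j(t,\cdot)$ is strictly increasing on $[x,\infty)$. By \eqref{equality}, $I(x')>I(x)$ for all $x'>x$. Hence $I$ vanishes only at $r$, and $\lambda_N\to r$ almost surely by the Borel--Cantelli lemma.
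\end{rem}

\section{The annealed integral: proof of Lemma \ref{lemannealed}}\label{annealed}

The computation is that of \cite{GH,Hus}, arranged to cover both kinds of profile.

First, \eqref{laplace} is almost an equality for delocalized vectors. The third moments of the $a_{ij}$ are uniformly bounded. From $e^u\ge1+u+u^2/2+u^3/6$ we get, for small $\zeta$ and uniformly in $i,j,N$,
\[
\log\E\, e^{\Re(\zeta a_{ij})}\ge\tfrac12\Var\big(\Re(\zeta a_{ij})\big)-C|\zeta|^3 .
\]
The coefficient $\zeta_{ij}$ of $a_{ij}$ in $\kappa t\langle e,X_Ne\rangle$ is $O(\sqrt N|e_i||e_j|)$. If $\|e\|_\infty\le N^{-1/3}$, then $\max|\zeta_{ij}|=O(N^{-1/6})$ and $\sum|\zeta_{ij}|^2=O(N)$. Uniformly over such $e$, it follows that
\begin{equation}\label{laplacelow}
\log\E\, e^{\kappa t\langle e,X_Ne\rangle}\ge\frac{\kappa t^2}2Q(e)-O(N^{5/6}).
\end{equation}

Fix $\varepsilon>0$. There is a piecewise constant profile $\tilde\sigma$, with blocks $I_k$ and $I^{(N)}_k$ and matrices $\tilde\Sigma_N$, such that $|\sigma^2-\tilde\sigma^2|\le\varepsilon$ everywhere and $|\Sigma_N(i,j)^2-\tilde\Sigma_N(i,j)^2|\le\varepsilon$ for large $N$. Let $e^{(k)}$ be the restriction of $e$ to $I_k^{(N)}$ and put $p_k=\|e^{(k)}\|^2$. Then
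\[
\Big|Q(e)-\sum_{k,l}\tilde\sigma_{kl}^2p_kp_l\Big|\le\varepsilon .
\]
Writing $e$ as a normalized Gaussian vector, one sees that the vectors $e^{(k)}/\sqrt{p_k}$ are uniform on their spheres and jointly independent of $p$. Their coordinates have eighth moments $O(N^{-4})$, so with probability tending to $1$ all of them are at most $N^{-1/3}$ in modulus. This event is independent of $p$ and implies $\|e\|_\infty\le N^{-1/3}$. By Fubini's theorem, \eqref{laplace} and \eqref{laplacelow}, the quantity $\kappa^{-1}\log\E Z_N(t,X_N)$ is therefore within $t^2\varepsilon/2+o(1)$ of
\[
\frac1\kappa\log\E\exp\Big(\frac{\kappa t^2}2\sum_{k,l}\tilde\sigma_{kl}^2p_kp_l\Big).
\]
The vector $p$ has a Dirichlet law, with density proportional to $\prod_kp_k^{\kappa(\alpha_k+o(1))}$ on the simplex. By Laplace's method, the last expression converges to the value of \eqref{deffdis} for $\tilde\sigma$. By \eqref{deff}, this value is within $t^2\varepsilon/2$ of $f(t)$. Letting $\varepsilon\to0$ completes the proof. \qed

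\section{The quenched integral: proof of Lemma \ref{lemquenched}}\label{quenched}

The result is \cite[Theorem 6]{GM}. As in that work, the proof is a Gaussian change of measure. We first show that, uniformly over self-adjoint $N\times N$ matrices $A$,
\begin{equation}\label{finiteN}
\kappa^{-1}\log Z_N(t,A)=j_{\mu_A}(t,\lambda_{\max}(A))+o(1).
\end{equation}

The infimum defining the right-hand side is attained at the point $y>\lambda_{\max}(A)$ where $\tr(y-A)^{-1}=Nt$. With $B=t(y-A)$, we have
\[
\tr B^{-1}=N,\qquad j_{\mu_A}(t,\lambda_{\max}(A))=ty-1-N^{-1}\log\det B .
\]
Let $g$ be a standard real or complex Gaussian vector, with $\E|g_i|^2=1$. In polar coordinates, one finds that the direction of $B^{-1/2}g$ has density $(\det B)^{\beta/2}\langle e,Be\rangle^{-\kappa}$ with respect to the uniform law. Since $t\langle e,Ae\rangle=ty-\langle e,Be\rangle$, this gives the identity
\[
Z_N(t,A)=e^{\kappa j_{\mu_A}(t,\lambda_{\max}(A))}\ \E\big[(qe^{1-q})^\kappa\big],\qquad q=\frac{\|g\|^2}{\langle g,B^{-1}g\rangle}.
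\]
We have $qe^{1-q}\le1$, with equality at $q=1$. To prove \eqref{finiteN}, it is thus enough to show that $q$ falls in any fixed neighbourhood of $1$ with probability $e^{-o(N)}$, uniformly in $A$.

In an eigenbasis of $B$,
\[
q=\frac{N^{-1}\sum_i|g_i|^2}{\sum_ic_i|g_i|^2},\qquad c_i>0,\quad\sum_ic_i=1 .
\]
At most $\sqrt N$ of the $c_i$ exceed $N^{-1/2}$. Impose $\big||g_i|^2-1\big|\le\varepsilon$ for these indices, an event of probability at least $e^{-C_\varepsilon\sqrt N}$. The other indices contribute a variance of at most $2N^{-1/2}$ to the numerator and to the denominator. By Chebyshev's inequality, both then lie within $2\varepsilon$ of $1$ with conditional probability at least $1/2$, for large $N$. This proves \eqref{finiteN}.

Now let $A_N$ be as in the lemma. Passing to a subsequence, we may assume that $\lambda_{\max}(A_N)\to x$, and necessarily $x\ge r$. Fix $\delta>0$. For large $N$, the measures $\mu_{A_N}$ and $\mu$ are supported in a fixed compact interval ending at $x+\delta/2$. On this interval the functions $s\mapsto\log(y-s)$, $y\ge x+\delta$, are uniformly Lipschitz. So their integrals converge uniformly in $y$, and $j_{\mu_{A_N}}(t,x+\delta)\to j(t,x+\delta)$. By \eqref{lip}, replacing $x+\delta$ with $\lambda_{\max}(A_N)$ changes each side by at most $2t\delta$ for large $N$. Let $\delta\to0$ and use \eqref{finiteN}. \qed

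\appendix
\section{Appendix: Proof of Lemma \ref{concentration}}\label{conc}

We combine the argument of Guionnet and Zeitouni \cite{GZ} with a standard truncation. Talagrand's inequality is used in the following form \cite[Theorem 2.1.13]{Tao}. If $Y$ has independent complex coordinates bounded by $M$, and $\Phi$ is convex and $1$-Lipschitz, then
\[
\Pp\big(|\Phi(Y)-\E\Phi(Y)|\ge u\big)\le C_0e^{-c_0u^2/M^2},
\]
where $C_0,c_0>0$ are universal constants.

The weak topology on probability measures is generated by compactly supported $C^2$ test functions. Each of these is a difference of two convex Lipschitz functions. It is therefore enough to control the deviations of $\int\phi\,d\mun$ from $\int\phi\,d\mu$ for one convex Lipschitz function $\phi$. As a function of $a=(a_{ij})_{i\le j}$, the quantity $\Phi(a)=N^{-1}\tr\phi(X_N)$ is convex by Klein's lemma. It is $C/N$-Lipschitz by the Hoffman--Wielandt inequality; see \cite{GZ}.

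Let $\varepsilon>0$, $\delta=\varepsilon^2/(2C^2)$ and $\tilde a_{ij}=a_{ij}\mathbf 1_{|a_{ij}|\le M}$. Since $\sup\E\, e^{2c|a_{ij}|^2}<\infty$, we can choose $M$ such that $\E\, e^{c|a_{ij}-\tilde a_{ij}|^2}\le e^{c\delta}$ for all $i,j,N$. Markov's inequality gives
\[
\Pp\big(|\Phi(a)-\Phi(\tilde a)|>\varepsilon\big)\le\Pp\Big(\sum_{i\le j}|a_{ij}-\tilde a_{ij}|^2>2\delta N^2\Big)\le e^{-c\delta N^2}.
\]
Apply Talagrand's inequality to $\Phi(\tilde a)$. Outside an event of probability $O(e^{-c'N^2})$, with $c'>0$, the variable $\Phi(a)$ is then within $2\varepsilon$ of the constant $\E\Phi(\tilde a)$. On the other hand, $\Phi(a)\to\int\phi\,d\mu$ in probability, because $\mun\to\mu$ and $\|X_N\|$ is tight. So this constant is eventually within $3\varepsilon$ of $\int\phi\,d\mu$. Hence
\[
\Pp\Big(\Big|\int\phi\,d\mun-\int\phi\,d\mu\Big|>5\varepsilon\Big)=O(e^{-c'N^2}),
\]
which proves the lemma. \qed

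\end{document}
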